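\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Kb}{\mathbb{K}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\Norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Majorization and exact interpolation of $L_p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $0<p<q\le\infty$. By a theorem of Cadilhac, a quasi-Banach symmetric function space is an interpolation space for $(L_p,L_q)$ if and only if it is left-$p$-monotone and right-$q$-monotone. We find the optimal constants in both implications, for all exponents. For $q<\infty$ we also determine the closure of the set of possible values of the three constants involved. We describe the exact interpolation spaces of the couple by a family of modular inequalities, and show that the $K$-functional suffices for this purpose if and only if $q\le 1$ or $(p,q)=(1,\infty)$.
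\end{abstract}

\maketitle

\section{Introduction}

The interpolation spaces of a couple of Lebesgue spaces on an interval are known up to equivalence of quasi-norms. Two questions remain once the quasi-norm itself matters. How much is lost in the known description? Is there a description in which nothing is lost? We answer both, and use the second answer to obtain part of the first.

Throughout, $0<p<q\le\infty$, $\alpha\in(0,\infty]$, and $L_r=L_r(0,\alpha)$ over $\Kb=\Rb$ or $\mathbb C$. For a linear operator $T$ on $L_p+L_q$, we let $\Norm T$ be the larger of its norms on $L_p$ and on $L_q$. We call $T$ a \emph{contraction} if $\Norm T\le1$.

\subsection*{Question 1: The constants in the majorization theorem}

Let $f^*$ be the nonincreasing rearrangement of $|f|$. Write $f\succ g$ if $\int_0^tf^*\ge\int_0^tg^*$ for all $t>0$, and $f\triangleright g$ if $\int_t^\infty f^*\ge\int_t^\infty g^*$ for all $t>0$. Let $E$ be a quasi-Banach symmetric space on $(0,\alpha)$, with $\Norm g_E=\infty$ for $g\notin E$. We attach to it three numbers in $[1,\infty]$. Each is the least $c$ such that $\Norm g_E\le c\Norm f_E$ under a given hypothesis:
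\begin{itemize}
\item $\lambda(E)$, the \emph{left-$p$-monotonicity} constant, when $|f|^p\succ|g|^p$;
\item $\rho(E)$, the \emph{right-$q$-monotonicity} constant, when $|f|^q\triangleright|g|^q$;
\item $\iota(E)$, the \emph{interpolation} constant, when $g=Tf$ for a contraction $T$.
\end{itemize}
By convention $\rho(E)=1$ if $q=\infty$, and $\iota(E)=\infty$ unless $L_p\cap L_q\subset E\subset L_p+L_q$. Our starting point is the following result.

\begin{theorem}[{Cadilhac \cite[Theorems 3.1 and 4.1]{Cad}}]\label{thm:cad}
The constant $\iota(E)$ is finite if and only if $\lambda(E)$ and $\rho(E)$ are finite.
\end{theorem}

The Banach case goes back to Lorentz and Shimogaki \cite{LS} and to Arazy and Cwikel \cite{AC}. Cadilhac, Sukochev and Zanin \cite{CSZ} gave another proof and added the endpoint $p=0$. Sequence spaces are treated in \cite{CN,CSZ,ACN}, and abstract couples in \cite{AN}.

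The proof in \cite{Cad} uses Holmstedt's formula, Sparr's theorem \cite{Spa} and a splitting of $g$ into two summands. Its constants are therefore not sharp, and they involve the quasi-triangle constant of $E$. More precise estimates are known at the endpoints. For $(L_p,L_\infty)$ with $p\ge1$, the necessary and the sufficient conditions of \cite{LS} differ by a factor at most $2^{1-1/p}$ (see also \cite{Ber}), and \cite{LS} has a similar result for $(L_1,L_q)$. For $p<1$ and $q=\infty$, the argument of \cite{Cad} gives $\lambda(E)\le2^{1/p}\iota(E)$.

Put
\[
C=2^{\frac1q+(1-\frac1p)_+},\qquad
\Lambda=\begin{cases}
1&\text{if }p\ge1,\\
2^{\frac1p-1}&\text{if }p<1\text{ and }2^q\ge1+\frac qp,\\
\Big(M+\big(1-\frac pq\big)\big(\frac p{qM}\big)^{\frac p{q-p}}\Big)^{\frac1p}&\text{if }p<1\text{ and }2^q<1+\frac qp,
\end{cases}
\]
where $M=\inf_{0\le t<1}(1-t)^p/(1-t^q)$. The second case includes $q=\infty$. The third includes $q\le1$, where $M=1$.

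\begin{theorem}\label{thm:main}
Every quasi-Banach symmetric space $E$ on $(0,\alpha)$ satisfies
\begin{equation}\label{eq:main}
\max\big(\rho(E),\Lambda^{-1}\lambda(E)\big)\le\iota(E)\le C\,\lambda(E)\rho(E).
\end{equation}
Both $C$ and $\Lambda$ are optimal, for all $p$, $q$ and $\alpha$. If $q<\infty$, the closure of the set of finite triples $(\lambda(E),\rho(E),\iota(E))$ is exactly the subset of $[1,\infty)^3$ defined by \eqref{eq:main}.
\end{theorem}

In particular, the constant $2^{1/p}$ above improves to $2^{1/p-1}$ and no further. For $p\ge1$, the first inequality of \eqref{eq:main} is essentially contained in \cite{LS}. The second comes from a factorization which replaces the splitting used in \cite{Cad}: one passes from $f$ to $Tf/C$ by one right-majorization followed by one left-majorization.

\subsection*{Question 2: Exact interpolation spaces}

The space $E$ is an \emph{exact} interpolation space if $\iota(E)=1$. Calder\'on \cite{Cal} described these spaces for $(L_1,L_\infty)$, and Ameur \cite{Ame} did so for Hilbert couples, in both cases by the $K$-functional. Sparr \cite{Spa} studied $(L_p,L_q)$ through the modulars associated with $s\mapsto\min_{x+y=s}(|x|^p+t|y|^q)$, and obtained a description up to a constant. The constant disappears if arbitrary linear constraints are allowed in this minimum.

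A \emph{gauge} is a function of the form
\[
\Phi(s)=\min_{(u,v)\in Z}\ \Norm{su}_p^p+\Norm{sv}_q^q,\qquad s\ge0,
\]
where $Z$ is an affine subspace of some $\Kb^n\times\Kb^m$. When $q=\infty$, both $x^q$ and $x^q/q$ mean $0$ for $x\le1$ and $\infty$ for $x>1$. Write $g\sqsubset f$ if $\int\Phi(|g|)\le\int\Phi(|f|)$ for every gauge $\Phi$.

\begin{theorem}\label{thm:exact}
Let $f\in L_p+L_q$ and let $g$ be measurable. The following are equivalent:
\begin{enumerate}
\item $g\sqsubset f$;
\item for every $\e>0$ there is an operator $T$ with $\Norm T\le1+\e$ and $Tf=g$.
\end{enumerate}
Hence, if $L_p\cap L_q\subset E\subset L_p+L_q$, then $\iota(E)$ is the least $c$ such that $g\sqsubset f$ implies $\Norm g_E\le c\Norm f_E$.
\end{theorem}

One would like to replace the gauges by the single family
\[
K_t(f)=\inf_{f=f_0+f_1}\Norm{f_0}_p+t\Norm{f_1}_q,\qquad t>0.
\]
Call $(L_p,L_q)$ an \emph{exact Calder\'on couple} if the inequalities $K_t(g)\le K_t(f)$, $t>0$, imply $\Norm g_E\le\Norm f_E$ in every exact interpolation space.

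\begin{theorem}\label{thm:K}
$(L_p,L_q)$ is an exact Calder\'on couple if and only if $q\le1$ or $(p,q)=(1,\infty)$.
\end{theorem}

The positive cases are essentially due to Calder\'on and Sparr. For related examples in weighted spaces, see \cite{Spa,Ame04}.

Section \ref{sec:exact} contains the proofs of Theorems \ref{thm:exact} and \ref{thm:K}. There we encode operators by measures and apply a separation theorem, in the spirit of the duality arguments of Hernandez and de la Salle (see \cite{dlS}). Section \ref{sec:ineq} proves \eqref{eq:main}, and Section \ref{sec:opt} constructs the extremal spaces.

\section{Preliminaries}

\subsection{Majorization}

Lebesgue measure is denoted by $\nu$. An \emph{Orlicz function} is a nondecreasing left-continuous map $\Psi:[0,\infty)\to[0,\infty]$ with $\Psi(0+)=0$. It is \emph{$p$-convex} if $\Psi(s^{1/p})$ is convex, and \emph{$q$-concave} if $\Psi(s^{1/q})$ is concave. For $F\ge0$ and $\sigma>0$ we have
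\begin{align*}
e_F(\sigma):=\int(F-\sigma)_+&=\sup_{t\ge0}\Big(\int_0^tF^*-\sigma t\Big),\\
\int\min(F,\sigma)&=\inf_{t\ge0}\Big(\sigma t+\int_t^\infty F^*\Big).
\end{align*}
We use the following classical consequences freely. First, $F\succ G$ if and only if $e_F\ge e_G$. Second, $\int\Psi(|g|)\le\int\Psi(|f|)$ if $|f|^p\succ|g|^p$ and $\Psi$ is $p$-convex, and also if $|f|^q\triangleright|g|^q$ and $\Psi$ is $q$-concave.

We also use \cite[Lemma 2.7]{Cad}: if $\lambda(E)$ and $\rho(E)$ are finite, then $L_p\cap L_q\subset E\subset L_p+L_q$.

\subsection{Modulars and contractions}

Let $\E$ be the class of Orlicz functions $\Psi$ with the following property: if $\int\Psi(|f|)<\infty$, then $f\in L_p+L_q$ and $\int\Psi(|Tf|)\le\int\Psi(|f|)$ for every contraction $T$. Its elements tend to $\infty$ at infinity. It contains $s^p$ and $s^q$. It is stable under dilations of the variable and under integration against nonzero positive measures.

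\begin{lemma}\label{lem:affine}
Let $\Psi_1,\dots,\Psi_n\in\E$, and let $Z\subset\Kb^n$ be an affine subspace with $0\notin Z$. Then $\Psi(s)=\min_{z\in Z}\sum_i\Psi_i(s|z_i|)$ belongs to $\E$.
\end{lemma}

\begin{proof}
By coercivity and lower semicontinuity, the minimum is attained and $\Psi$ is an Orlicz function. Write $Z=\{z:Az=b\}$, where $b\neq0$. Suppose that $\int\Psi(|f|)<\infty$. Choosing minimizers measurably, we obtain functions $u=(u_i)$ with $Au=fb$ and $\sum_i\Psi_i(|u_i|)=\Psi(|f|)$. Then the $u_i$, and hence $f$, belong to $L_p+L_q$.

If $T$ is a contraction, linearity gives $A(Tu_i)_i=(Tf)b$. So $\Psi(|Tf|)\le\sum_i\Psi_i(|Tu_i|)$ almost everywhere, and it remains to integrate.
\end{proof}

Thus $\E$ contains the nonzero gauges, and is stable under the infimal convolution $\Psi_1\square\Psi_2(s)=\min_{x+y=s}\Psi_1(|x|)+\Psi_2(|y|)$. In particular it contains Sparr's function
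\[
\Theta=\frac{s^p}p\,\square\,\frac{s^q}q .
\]
For $p<r<q$, the integral $\int_0^\infty\Theta(\theta s)\theta^{-r-1}d\theta$ is a finite positive multiple of $s^r$. Hence $s^r\in\E$.

\section{Exact interpolation spaces for the couple $(L_p,L_q)$}\label{sec:exact}

\subsection{Construction of operators}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
If (2) holds, Lemma \ref{lem:affine} gives $\int\Phi(|g|/(1+\e))\le\int\Phi(|f|)$ for every gauge $\Phi$. Then (1) follows by monotone convergence.

Assume (1), with $g\ne0$. Round $|f|$ up and $|g|$ down to powers of some $d>1$. This preserves (1), and undoing it costs two multiplication operators of norm at most $d$. So we may assume that
\[
f=\sum_jx_j\Ind_{A_j},\qquad g=\sum_ky_k\Ind_{B_k}.
\]
Here the sums are disjoint and at most countable, the $x_j$ are distinct powers of $d$, $y_k>0$, $m_j=\nu(A_j)>0$ and $0<n_k=\nu(B_k)<\infty$.

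Some $m_j$ can be infinite only if $q=\infty$. In this \emph{exceptional case}, let $x_0$ be the largest value taken on a set of infinite measure, and delete all smaller values of $f$. This changes no integral $\int\Phi(f)$. In all cases the sets $A_j$ of finite measure have indices $j\ge1$.

A \emph{test} is a pair $(r,u)$ with $r\in\{p,q\}$ and $u$ in the weighted sequence space $\ell_r(m)$. Put $\ip au=\sum_ja_ju_j$. A family $(\pi_k)$ of probability measures on the space of scalar sequences \emph{passes} the test if
\[
\Norm{a\mapsto\ip au}_{L_r(\sum_kn_k\pi_k)}\le\Norm u_{\ell_r(m)}.
\]
Whenever we use this, either $a$ or $u$ lies in the space $c_{00}$ of finitely supported sequences.

\emph{Step 1: finitely many tests.} Fix $N$ and tests $(r_i,u_i)$, $i\le N$, of norm one. Let $V_k$ be the set of $a\in c_{00}$ such that $\ip ax=y_k$, and $|\ip a{u_i}|\le1$ whenever $r_i=\infty$. We claim that there are finitely supported probability measures $\pi_k$ on $V_k$, $k\le N$, which pass these tests up to a factor arbitrarily close to $1$.

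Given weights $\mu_i\ge0$ for the indices with $r_i<\infty$, set
\[
\Phi_\mu(s)=\min\Big\{\sum_{r_i<\infty}\mu_i|\ip a{u_i}|^{r_i}+\sum_{r_i=\infty}|\ip a{u_i}|^\infty:\ a\in c_{00},\ \ip ax=s\Big\}.
\]
This is a gauge, because a linear image of $\{a\in c_{00}:\ip ax=1\}$ in $\Kb^N$ is an affine subspace. Estimating $\Phi_\mu(x_j)$ with the $j$-th unit vector and using (1), we get
\begin{equation}\label{eq:mu}
\sum_kn_k\Phi_\mu(y_k)\le\sum_jm_j\Phi_\mu(x_j)\le\sum_i\mu_i.
\end{equation}
In particular each $V_k$ is nonempty. As the $\pi_k$ vary, the vectors
\[
\Big(\sum_{k\le N}n_k\int|\ip a{u_i}|^{r_i}\,d\pi_k(a)\Big)_{i:\,r_i<\infty}
\]
form a convex set. Suppose that it misses the open set where all coordinates are less than $1+\delta$, for some $\delta>0$. Separation then gives a probability vector $\mu$ whose scalar product with each of these vectors is at least $1+\delta$. Taking Dirac masses, we obtain $\sum_{k\le N}n_k\Phi_\mu(y_k)\ge1+\delta$. This contradicts \eqref{eq:mu} and proves the claim.

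\emph{Step 2: passage to the limit.} Let $c=x_0$ in the exceptional case, and $c=1$ otherwise. Put
\[
x^{n,+}=x\Ind_{\{j>n,\ x_j>c\}},\qquad x^{n,-}=x\Ind_{\{j>n,\ x_j\le c\}}.
\]
Since $f\in L_p+L_q$, we have $x^{n,+}\to0$ in $\ell_p(m)$ and $x^{n,-}\to0$ in $\ell_q(m)$. For $q=\infty$ this uses that the $x_j$ are distinct powers of $d$.

Enumerate the nonzero tests among $(p,x^{n,+})$, $(q,x^{n,-})$ and the finitely supported tests with rational coordinates. Apply Step 1 to the first $N$ of them, normalized, with factor $1+1/N$. Call the resulting measures $\pi_k^N$.

The tests given by unit vectors show that $(\pi_k^N)_N$ is tight in the product topology. Along a subsequence, $\pi^N_k$ converges weakly to a probability measure $\pi_k$ for every $k$. By lower semicontinuity, $(\pi_k)$ passes the finitely supported rational tests. By Fatou's lemma it passes all finitely supported tests.

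Let $s_n(a)=\sum_{j\le n}a_jx_j$. On the support of $\pi_k^N$,
\[
y_k-s_n(a)=\ip a{x^{n,+}}+\ip a{x^{n,-}}.
\]
Markov's inequality gives $\lim_n\limsup_N\pi_k^N(|s_n-y_k|>\eta)=0$ for every $\eta>0$. These sets are open, so $s_n\to y_k$ in $\pi_k$-probability.

\emph{Step 3: the operator.} The measure $\nu$ has no atoms. We can therefore choose on each $B_k$ a measurable map $(\xi,\tau)$ whose law under $\nu/n_k$ is the product of $\pi_k$ and the uniform law on $(0,1)$. Put $\xi=0$ outside $\bigcup_kB_k$. For $j\ge1$, let $\sigma_j:(0,1)\to A_j$ be uniformly distributed. Define
\[
T_nw=\sum_{1\le j\le n}\xi_j\cdot(w\circ\sigma_j\circ\tau).
\]
Apply the test $u=(w(\sigma_j(t)))_{l<j\le n}$ and integrate in $t$. For finite $r\in\{p,q\}$ this gives
\[
\Norm{T_nw-T_lw}_r\le\Norm{w\Ind_{A_{l+1}\cup\dots\cup A_n}}_r\qquad(0\le l<n).
\]
If $q=\infty$, the tests also give $\sum_j|\xi_j|\le1$ almost everywhere. Hence $T_nw$ converges locally in measure for each $w\in L_p+L_q$, and the limit defines a contraction $T$. Outside the exceptional case, $Tf=\lim_ns_n(\xi)=g$.

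In the exceptional case, choose $\sigma_0:(0,\infty)\to A_0$ with $\nu(\sigma_0^{-1}(A))=\delta\nu(A)$ for $A\subset A_0$, and add $\xi_0\cdot(w\circ\sigma_0)$ to $Tw$. The new operator maps $f$ to $g$ and has norm at most $1$ on $L_\infty$. The added term has norm at most $\delta^{1/p}$ on $L_p$, so it suffices to take $\delta$ small.
\end{proof}

\subsection{Comparison with the $K$-functional}

\begin{proof}[Proof of Theorem \ref{thm:K}]
Let $\Gamma(f)$ be the closure of the set of pairs $(x,y)$ such that $f=f_0+f_1$ with $\Norm{f_0}_p\le x$ and $\Norm{f_1}_q\le y$. Consider the condition
\begin{equation}\label{eq:sparr}
\int\Theta(|g|/t)\le\int\Theta(|f|/t)\qquad(t>0).
\end{equation}
The right side is the infimum of $\Norm{f_0/t}_p^p/p+\Norm{f_1/t}_q^q/q$ over all decompositions of $f$. For $q<\infty$, the image of $\Gamma(f)$ under $(x,y)\mapsto(x^p,y^q)$ is convex by Lyapunov's theorem. So \eqref{eq:sparr} is equivalent to $\Gamma(f)\subset\Gamma(g)$. For $q=\infty$ it implies this inclusion directly. In both cases it implies $K_t(g)\le K_t(f)$ for all $t$.

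Let $q\le1$. Then $\Gamma(f)$ is itself convex, because $x^p$ and $y^q$ are concave. Hence the inequalities $K_t(g)\le K_t(f)$ imply \eqref{eq:sparr}. Moreover $\Theta(s)=\min(s^p/p,s^q/q)$. Every gauge equals $s^pk(s^{q-p})$ with $k$ concave and nonnegative, so it is an integral of dilates of $\Theta$ plus multiples of $s^p$ and $s^q$. These two powers are increasing limits of multiples of such dilates. Thus \eqref{eq:sparr} implies $g\sqsubset f$, and Theorem \ref{thm:exact} applies. The case $(1,\infty)$ is Calder\'on's theorem \cite{Cal}.

For the remaining exponents, let $\K$ be the closure of the convex cone generated by the dilates of $\Theta$, for pointwise convergence on an interval $I$. We take $I=(0,\infty)$, except in the last case below. In each case we exhibit a function $\Phi\notin\K$ which is finite on $I$ and is obtained from powers by Lemma \ref{lem:affine}.

This suffices. Indeed, the Hahn--Banach theorem then gives a finitely supported signed measure on $I$ which is nonnegative on $\K$ and negative on $\Phi$. After scaling, its positive and negative parts are the distributions of simple functions $f$ and $g$ on $(0,\alpha)$. They satisfy \eqref{eq:sparr} and $\int\Phi(f)<\int\Phi(g)$. For a suitable multiple of $\Phi$, the Luxemburg quasi-norm defines an exact interpolation space in which $\Norm f\le1<\Norm g$.

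\emph{Case $p<1<q\le\infty$.} Let $k(s)=\Theta(s)/s^p$. For $q<\infty$,
\[
k(s)=\min_{0\le x\le1}\ (1-x)^p/p+s^{q-p}x^q/q.
\]
A minimizer $x(s)$ either equals $1$ or satisfies $(1-x)^{p-1}=s^{q-p}x^{q-1}$, and it tends to $0$ as $s\to\infty$. It is therefore comparable to $\min(1,s^{-(q-p)/(q-1)})$. Since $k'(s)=(1-p/q)s^{q-p-1}x(s)^q$ almost everywhere, there is $c$ such that
\[
k(2s)-k(s)\le c\,\big(k(4s)-k(2s)\big)\qquad(s>0).
\]
The same is true for $q=\infty$, where $k(s)=(1-1/s)_+^p/p$. This inequality passes to $\Phi(s)/s^p$ for every $\Phi\in\K$. It fails at $s=1/2$ for $\Phi=s^p\square s=\min(s^p,s)$.

\emph{Case $p=1<q<\infty$.} Here $\Theta'(s)=\min(1,s^{q-1})$. So the derivative of an element of $\K$ is a nondecreasing concave function of $s^{q-1}$. If it is constant on an interval, it stays constant afterwards. But
\[
\Phi(s)=\min_b\ |s+b|+|s-b|^q+|b|/2
\]
has slope $3/2$ on $(y/2,y)$, where $y=(2q)^{-1/(q-1)}$, and slope $5/2$ for large $s$.

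\emph{Case $1<p<q<\infty$.} We have $\Theta'(s)=e^\eta$, where
\[
\log s=\log\big(e^{\eta/(p-1)}+e^{\eta/(q-1)}\big).
\]
Each derivative of the right side in $\eta$ is bounded, and the first is bounded away from zero. Since $s\Theta'\le q\Theta$, it follows that $|s^n\Theta^{(n)}(s)|\le c_n\Theta(s)$ for all $n$. By the Arzel\`a--Ascoli theorem, $\K\subset C^\infty(0,\infty)$.

Choose an irrational $r\in(p,q)$. Put $P(s,b)=|s+b|^p+|s-b|^q$ and
\[
\Phi(s)=\min_b\ P(s,b)+|b|^r.
\]
The minimizer $b(s)$ is real and continuous in $s$. It vanishes at the point $s_0>0$ where $ps_0^{p}=qs_0^{q}$, and $\partial_s\partial_bP(s_0,0)\ne0$.

Suppose that $\Phi$ is smooth. Since $\Phi'(s)=\partial_sP(s,b(s))$, the implicit function theorem shows that $b$ is smooth near $s_0$. So is $\beta(s)=\partial_bP(s,b(s))$, and at least one of $b,\beta$ has a simple zero at $s_0$. As $|\beta|=r|b|^{r-1}$, the other vanishes to an irrational order. This is impossible, so $\Phi\notin\K$.

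\emph{Case $1<p<q=\infty$.} Take $I=(0,5]$. The functions $(s-t)_+^p$ with $t\le4$ are at least $1$ at $s=5$, and have equicontinuous derivatives on $(0,4)$. Those with $t>4$ vanish on $(0,4)$. Hence the elements of $\K$ are $C^1$ on $(0,4)$. The gauge
\[
\Phi(s)=\min\{|u|^p:\ |s-u|\le1,\ |s/2-u/4|\le1\}
\]
equals $\max(0,s-1,2s-4)^p$ on $I$, and is not differentiable at $3$.
\end{proof}

\section{Interpolation and monotonicity constants}\label{sec:ineq}

\subsection{Interpolation implies monotonicity}

By Theorem \ref{thm:exact}, it is enough to measure how far a gauge can be from $q$-concavity and from $p$-convexity. The constant $\Lambda$ comes from the following extremal problem.

\begin{lemma}\label{lem:kappa}
Let $p<1$. For $0<w<1$ put
\[
\kappa(w)=\inf_\tau\ \max\big(w^{-1/p}\Norm\tau_q,\ (1-w)^{-1/p}\Norm{1-\tau}_p\big),
\]
where $\tau$ ranges over the measurable functions on $(0,1)$. The infimum is attained by a function with values in $[0,1]$, and in $\{0,1\}$ if $q\le1$. Moreover $\sup_w\kappa(w)=\Lambda\ge1$.
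\end{lemma}

\begin{proof}
We may replace $\tau$ by $\min(|\tau|,1)$. If $q=\infty$, constants are optimal. Then $\kappa(w)=(w^{1/p}+(1-w)^{1/p})^{-1}$, whose maximum is $2^{1/p-1}$.

Let $q<\infty$. Let $\psi$ be the convex envelope on $[0,1]$ of $\varphi(\xi)=(1-\xi^{1/q})^p$. The least value of $\Norm{1-\tau}_p^p$ subject to $\Norm\tau_q^q=\xi$ is $\psi(\xi)$, and a two-valued $\tau$ attains it. Hence $\kappa(w)^p$ is attained at the point $\xi$ where $\xi^{p/q}/w=\psi(\xi)/(1-w)$. The common value is
\[
\chi(\xi)=\xi^{p/q}+\psi(\xi).
\]
Every $\xi\in(0,1)$ arises from some $w$, so $\sup\kappa^p=\max\chi\ge1$.

If $q\le1$, then $\psi(\xi)=1-\xi$, and $\tau$ can be taken to be an indicator function. Maximizing $\chi$ gives $\Lambda^p$, with $M=1$.

If $q>1$, write $\xi=t^q$. The function $-\varphi'(\xi)=\frac pq(1-t)^{p-1}t^{1-q}$ first decreases and then increases, and it is infinite at both ends. So $\varphi$ is first convex and then concave. Consequently $(1-t)^p/(1-t^q)$ has a unique critical point $t_0\in(0,1)$, which is its minimum. We have $\psi=\varphi$ up to $t_0^q$, and afterwards $\psi$ is the tangent line $M(1-\xi)$. In particular $M=-\varphi'(t_0^q)\ge p/q$. The sign of the derivative at $t=1/2$ shows that $t_0\ge1/2$ if and only if $2^q\ge1+q/p$.

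Now $\chi$ is $C^1$, equals $t^p+(1-t)^p$ for $t\le t_0$, and is concave in $\xi$ afterwards. If $t_0\ge1/2$, its maximum is $2^{1-p}$. Otherwise the maximum is at the critical point $\xi=(p/(qM))^{q/(q-p)}\le1$ of the concave part. In both cases it equals $\Lambda^p$.
\end{proof}

\begin{lemma}\label{lem:convex}
For every gauge $\Phi$ there is a $p$-convex Orlicz function $\Psi$ such that $\Phi(s/\Lambda)\le\Psi(s)\le\Phi(s)$ for all $s$.
\end{lemma}

\begin{proof}
We let $\Psi(x^{1/p})$ be the lower semicontinuous convex envelope of $\Phi(x^{1/p})$. Dilates of gauges are gauges, so it suffices to prove that
\begin{equation}\label{eq:two}
\Phi(1/\Lambda)\le\theta_0\Phi(s_0)+\theta_1\Phi(s_1)
\end{equation}
when $\theta_i>0$, $\theta_0+\theta_1=1$ and $\theta_0s_0^p+\theta_1s_1^p=1$. If some $s_i$ is zero, this holds because $\Phi(s)/s^p$ is nondecreasing.

Otherwise let $z_i=(u_i,v_i)\in Z$ be a minimizer for $\Phi(s_i)$. Put $w_i=\theta_is_i^p$, $b_i=\Norm{v_i}_q$ and
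\[
A=w_0\Norm{u_0}_p^p+w_1\Norm{u_1}_p^p,\qquad B=(w_0b_0^p+w_1b_1^p)^{1/p}.
\]
Then $w_0+w_1=1$, and $B^q\le\sum_i\theta_i(s_ib_i)^q$ by Jensen's inequality. So \eqref{eq:two} will follow from $\Phi(1/\Lambda)\le A+B^q$. For $p\ge1$ this is seen at the point $w_0z_0+w_1z_1\in Z$.

Let $p<1$, and label the indices so that $b_0\ge b_1$. Lemma \ref{lem:kappa} provides a random variable $\tau$ with
\[
\Norm\tau_p\le\Norm\tau_q\le\Lambda w_0^{1/p},\qquad\Norm{1-\tau}_p\le\Lambda w_1^{1/p}.
\]
Consider the random point $(u,v)=\tau z_0+(1-\tau)z_1$ of $Z$. The $p$-triangle inequality gives $\Eb\Norm u_p^p\le\Lambda^pA$.

Let $a=\min(q,1)$. Then $\Norm v_q^a\le\tau^a(b_0^a-b_1^a)+b_1^a$. For $q\ge1$ this is the triangle inequality, and for $q<1$ it holds because $\tau\in\{0,1\}$. By Minkowski's inequality in $L_{q/a}$,
\[
\big\|\Norm v_q\big\|_{L_q}^a\le\Lambda^a\big(w_0^{a/p}(b_0^a-b_1^a)+b_1^a\big)\le\Lambda^aB^a.
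\]
The last step is the reverse Minkowski inequality in $\ell_{p/a}(w)$, applied to $(b_0^a-b_1^a,0)$ and $(b_1^a,b_1^a)$. Therefore
\[
\Phi(1/\Lambda)\le\Eb\big(\Norm{u/\Lambda}_p^p+\Norm{v/\Lambda}_q^q\big)\le A+B^q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the first inequality in \eqref{eq:main}]
Let $\iota(E)<\infty$ and $f\in E$. For $q<\infty$, a gauge is an infimum of $q$-concave functions, hence is $q$-concave. So $|f|^q\triangleright|g|^q$ implies $g\sqsubset f$. By Lemma \ref{lem:convex}, $|f|^p\succ|g|^p$ implies $g/\Lambda\sqsubset f$. Theorem \ref{thm:exact} now gives $\rho(E)\le\iota(E)$ and $\lambda(E)\le\Lambda\iota(E)$.
\end{proof}

\subsection{Monotonicity implies interpolation}

The second inequality in \eqref{eq:main} is an immediate consequence of the next proposition.

\begin{proposition}\label{prop:factor}
Let $T$ be a contraction and $f\in L_p+L_q$. If $q<\infty$, there is $h\ge0$ on $(0,\alpha)$ such that
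\[
|f|^q\triangleright h^q\qquad\text{and}\qquad h^p\succ|Tf/C|^p.
\]
If $q=\infty$, then $|f|^p\succ|Tf/C|^p$.
\end{proposition}

We need one modular inequality. Let $\gamma=2^{(1-1/p)_+}$, so that $C=2^{1/q}\gamma$, and put
\[
H(s)=\int_0^s\min(\sigma^{p-1},\sigma^{q-1})\,d\sigma.
\]
For $q=\infty$ this means $H(s)=(s^p-1)_+/p$.

\begin{lemma}\label{lem:H}
If $T$ is a contraction and $f\in L_p+L_q$, then
\[
\int H(|Tf|/\gamma)\le\int H(|f|).
\]
\end{lemma}

\begin{proof}
\emph{Case $p\ge1$.} It suffices to show that $H(s/\gamma)\le\Theta(s)\le H(s)$. The decomposition $s=(s-1)_++\min(s,1)$ gives the second inequality. For the first, write $s=x+y$ with $x,y\ge0$, so that $(s/\gamma)^p\le x^p+y^p$. The function $H(t^{1/p})$ is $\frac1p$-Lipschitz in $t$. Hence
\[
H(s/\gamma)\le x^p/p+H(y)\le x^p/p+y^q/q.
\]

\emph{Case $q\le1$.} We have $\min(s^p,s^q)=s^p\square s^q\in\E$, and
\[
H(s)=\int_0^1\min\big((\theta s)^p,(\theta s)^q\big)\frac{d\theta}\theta.
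\]
So $H\in\E$.

\emph{Case $p<1<q$.} Since $s\in\E$, the preceding argument shows that $\E$ contains the functions
\[
H_c(s)=\int_0^s\min(\sigma^{p-1},c)\,d\sigma,\qquad c>0.
\]
Let $\beta=(1-p)/(q-1)\ge0$. The relation $y=x-x^{-\beta}$ defines an increasing bijection $x(y)$ from $[0,\infty)$ onto $[1,\infty)$. Define $Q$ by $Q(0)=0$ and $Q'(y)=x(y)^{p-1}$. With $X=x^{p-1}$ and $Y=y^{p-1}$, we have
\[
Y=X\big(1-X^{(1+\beta)/(1-p)}\big)^{-(1-p)}.
\]
The binomial series shows that $Y$ is a convex increasing function of $X\in[0,1)$. So $X$ is a bounded concave function of $Y$ which vanishes at $0$. Thus $X=\int\min(Y,c)\,d\mu(c)$ for a positive measure $\mu$, and $Q=\int H_c\,d\mu(c)\in\E$.

It remains to check that $H=Q\square(s^q/q)$. For $q=\infty$ this is clear, since $Q(y)=((1+y)^p-1)/p$. For $q<\infty$, the derivative of $y\mapsto Q(y)+(s-y)^q/q$ on $(0,s)$ is
\[
\big(x(y)^{-\beta}\big)^{q-1}-(s-y)^{q-1},
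\]
which has the sign of $x(y)-s$. If $s\le1$, the minimum is at $y=0$ and equals $s^q/q$. If $s>1$, it is at $y=s-s^{-\beta}$, and its derivative in $s$ is $(s^{-\beta})^{q-1}=s^{p-1}$. This proves the identity, and $H\in\E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:factor}]
Let $F=(f^*)^p$ and $G=((Tf)^*/\gamma)^p$, extended by zero to $(0,\infty)$. Apply Lemma \ref{lem:H} to all multiples of $f$. For $q=\infty$ this gives $e_G\le e_F$, as required.

Let $q<\infty$, $r=q/p$ and $d\omega(\sigma)=r(r-1)\sigma^{r-2}d\sigma$. Then
\[
x^r=\int_0^\infty(x-\sigma)_+\,d\omega(\sigma),\qquad qH(x^{1/p})=\int_0^1(x-\sigma)_+\,d\omega(\sigma).
\]
So the lemma gives
\begin{equation}\label{eq:omega}
\int_0^ce_G\,d\omega\le\int_0^ce_F\,d\omega<\infty\qquad(c>0).
\end{equation}
The function $\max(e_F,e_G)$ is finite, convex and nonincreasing, and it tends to $0$ at infinity. It therefore equals $e_U$ for a nonincreasing function $U\ge0$ on $(0,\infty)$, and $U\succ G$. We claim that
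\begin{equation}\label{eq:tail}
\int_t^\infty U^r\le2\int_t^\infty F^r\qquad(t>0).
\end{equation}
Granting this, $U$ vanishes beyond $\alpha$, and $h=2^{-1/q}U^{1/p}$ has the required properties.

Fix $t$ with $b=U(t)>0$. For $W\in\{F,G,U\}$ put
\[
D_W(\sigma)=e_W(\sigma)+t\sigma-\int_0^tU.
\]
For $\sigma\le b$ we have $D_U(\sigma)=\int_t^\infty(U-\sigma)_+$. In particular $D_F(b)\le0$ and $D_G(b)\le0$, and
\[
\int_t^\infty U^r=\int_0^bD_U\,d\omega\le\int_0^b(D_F)_+\,d\omega+\int_0^b(D_G)_+\,d\omega.
\]
Since $D_G$ is convex, the part of $(0,b)$ where it is positive is an interval $(0,c)$, possibly empty. By \eqref{eq:omega},
\[
\int_0^b(D_G)_+\,d\omega=\int_0^cD_G\,d\omega\le\int_0^cD_F\,d\omega\le\int_0^b(D_F)_+\,d\omega.
\]
Finally, for $\sigma\le b$ we have $\int_0^t\max(F,\sigma)\le e_F(b)+tb\le\int_0^tU$. Hence
\[
D_F(\sigma)=\int_t^\infty(F-\sigma)_++\int_0^t\max(F,\sigma)-\int_0^tU\le\int_t^\infty(F-\sigma)_+.
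\]
Thus $\int_0^b(D_F)_+\,d\omega\le\int_t^\infty F^r$, which proves \eqref{eq:tail}.
\end{proof}

\section{Optimality}\label{sec:opt}

We work on $(0,\infty)$. All the lower bounds below are witnessed by functions supported in a bounded interval. Restriction to that interval keeps these bounds and does not increase the three constants. A dilation then transfers the examples to any finite $\alpha$.

For $q<\infty$ and $R>1$, put
\[
S_+w(t)=R\,w(R^qt),\qquad S_-w(t)=R^{-1}w(R^{-p}t).
\]
The operator $S_+$ is an isometry of $L_q$ and has norm $R^{1-q/p}$ on $L_p$. The operator $S_-$ is an isometry of $L_p$ and has norm $R^{p/q-1}$ on $L_q$. Also $|w|^q\triangleright|S_+w|^q$ and $|w|^p\succ|S_-w|^p$.

\subsection{Orlicz spaces}

\begin{lemma}\label{lem:example}
Let $q<\infty$, $0<c<C$ and $\e>0$. There exist a simple function $f\ge0$, a positive operator $T$ with $\Norm T\le1+\e$, and a $p$-convex and $q$-concave Orlicz function $\Psi$, such that
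\[
\int\Psi(f)<\int\Psi(Tf/c).
\]
Moreover $\Norm{Tf}_p\ge\Norm f_p$, $\Norm{Tf}_\infty\ge\Norm f_\infty/\e$, and the support of $Tf$ has larger measure than that of $f$.
\end{lemma}

\begin{proof}
Let $J(s)=\int_0^s\max(\sigma^{p-1},\sigma^{q-1})\,d\sigma$ and $a=2^{1/q}$. Then
\[
J(a)=1/p+1/q=H(2^{1/p}).
\]
If $p\le1$, take $\Psi=J$, $f=a\Ind_{(0,1)}$ and $T=S_++S_-$. As $R\to\infty$, we have $\Norm T\to1$ and
\[
\int J(Tf/c)\longrightarrow(a/c)^p/p+(a/c)^q/q>J(a).
\]

Let $p>1$. Define $(m_i)_{i\in\mathbb Z}$ by $m_0=1$, $m_{i+1}=R^{-q}m_i$ for even $i$, and $m_{i+1}=R^{-p}m_i$ for odd $i$. Define $\Psi$ by requiring that $s\Psi'(s)$ equal $1/m_i$ at $s=R^i$, and be a multiple of a power of $s$ between consecutive points. The exponents alternate between $q$ and $p$, so $\Psi$ is $p$-convex and $q$-concave. By dominated convergence, as $R\to\infty$, $m_i\Psi(R^is)$ tends to $J(s)$ for even $i$ and to $H(s)$ for odd $i$.

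Take disjoint intervals $A_{-1},\dots,A_{2n+1}$ with $\nu(A_i)=m_i$, and put $f_i=R^i\Ind_{A_i}$. Let $T_\pm$ send functions on $A_{2k}$ to functions on $A_{2k\pm1}$ by a translate of $S_\pm$, for $0\le k\le n$, and annihilate functions supported elsewhere. Then $T=T_++T_-$ satisfies $\Norm T\to1$ as $R\to\infty$. For $f=a\sum_{k=0}^nf_{2k}$ we get
\[
Tf=a(f_{-1}+f_{2n+1})+2a\sum_{k=0}^{n-1}f_{2k+1}.
\]
Hence $\int\Psi(f)\to(n+1)J(a)$, while $\liminf\int\Psi(Tf/c)\ge nH(2a/c)$. Since $2a/c>2^{1/p}$, it suffices to take first $n$ and then $R$ large.

In both constructions the last three properties hold for large $R$.
\end{proof}

\begin{remark}
Let $q<\infty$. By Proposition \ref{prop:factor}, $\int\Psi(|Tf|/C)\le\int\Psi(|f|)$ for every contraction $T$ and every $p$-convex, $q$-concave $\Psi$. The lemma shows that $C$ is already optimal here, and so among Orlicz spaces with $\lambda=\rho=1$. These are Banach spaces when $p\ge1$. For earlier estimates of interpolation constants of Orlicz spaces, see \cite{KM}.
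\end{remark}

\subsection{Prescribing the three constants}

Let $p<1$ and $1<\mu<\Lambda$. By Lemma \ref{lem:kappa} there is $w$ with $\kappa(w)>\mu$. The quasi-norm
\[
N^w(g)=\inf_{g=g_0+g_1}\max\big((1-w)^{-1/p}\Norm{g_0}_p,\ w^{-1/p}\Norm{g_1}_q\big)
\]
makes $L_p+L_q$ an exact interpolation space. Put
\[
f=w^{1/p}\Ind_{(0,1-2\delta)}+\Big(\frac{1-w}\delta\Big)^{1/p}\Ind_{(1-2\delta,1-\delta)},\qquad g=\Norm f_p\Ind_{(0,1)}.
\]
Then $N^w(g)=(1-2\delta w)^{1/p}\kappa(w)$. For small $\delta$ we therefore have
\begin{equation}\label{eq:witness}
f^p\succ g^p,\qquad N^w(f)\le1,\qquad N^w(g)\ge\mu.
\end{equation}
Thus $\Lambda$ is optimal for $p<1$, including when $q=\infty$. For $p\ge1$ its optimality is shown by $E=L_p$.

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
First let $q=\infty$. Only the optimality of $C$ remains, and for $p\le1$ it is shown by $E=L_p$. For $p>1$, take $\Norm g_E=(\int_0^1(g^*)^p)^{1/p}$, so that $\lambda(E)=1$. Put
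\begin{align*}
f&=\delta^{-1/p}\Ind_{(0,\delta)}+\Ind_{(\delta,\delta+1/\delta)},\\
Tu&=\Big(\delta^{1/p-1}\int_0^\delta u+\delta\int_\delta^{\delta+1/\delta}u\Big)\Ind_{(0,1)}.
\end{align*}
Then $\Norm T\le1+\delta^{1/p}$, $\Norm f_E\le2^{1/p}$ and $\Norm{Tf}_E=2$. So $\iota(E)\ge2^{1-1/p}=C$.

Now let $q<\infty$. Given a simple function $f\ge0$, $f\neq0$, define
\begin{align*}
N(g)&=\max\big(\Norm g_p/\Norm f_p,\ \Norm g_q/\Norm f_q\big),\\
N_0(g)&=\inf\{t:tf^*\ge g^*\},\\
N_1(g)&=\inf\{t:(tf)^p\succ|g|^p\},\\
N_2(g)&=\inf\{t:(tf)^q\triangleright|g|^q\}.
\end{align*}
These functionals take values in $[0,\infty]$. They are homogeneous, symmetric and increasing, and they equal $1$ at $f$.

Call a functional \emph{left-monotone} or \emph{right-monotone} if it has the corresponding property with constant $1$. Then $N_1$ is left-monotone, $N_2$ is right-monotone, and $N$ is both and is not increased by contractions. Also $N\le N_i\le N_0$ for $i=1,2$. Finally $N_1(g)\ge\Norm g_\infty/\Norm f_\infty$, and $N_2(g)=\infty$ if the support of $g$ has larger measure than that of $f$.

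The triples $(\lambda,\rho,\iota)\in[1,\infty)^3$ in the following two cases are dense in the region defined by \eqref{eq:main}.

\emph{Case 1: $\max(\lambda,\rho)\le\iota<C\lambda\rho$.} Apply Lemma \ref{lem:example} with $c=\iota/(\lambda\rho)$ and $\e\le1/\iota$. Let
\[
N_3(g)=\max\Big(N(g),\ \inf\Big\{t:\int\Psi(|g|/t)\le\int\Psi(f)\Big\}\Big).
\]
It is left- and right-monotone, with $N_3(f)=1$ and $N_3(Tf)\ge c$. In particular $N_3\le N_1$ and $N_3\le N_2$. Set
\[
\Norm\cdot_E=\min(N_0,\ \lambda N_1,\ \rho N_2,\ \lambda\rho N_3,\ \iota N).
\]
Then $N\le\Norm\cdot_E\le\iota N$. So $E$ is $L_p\cap L_q$ with an equivalent symmetric quasi-norm, $\Norm f_E=1$ and $\iota(E)\le\iota$.

The functional $P=\min(N_1,\rho N_3,(\iota/\lambda)N)$ is left-monotone and satisfies $P\le\Norm\cdot_E\le\lambda P$. So $\lambda(E)\le\lambda$. In the same way $\rho(E)\le\rho$.

Conversely, the properties listed above give, for $R\ge\rho$,
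\[
\Norm{S_-f}_E\ge\lambda,\qquad\Norm{S_+f}_E\ge\rho,\qquad\Norm{Tf}_E\ge\min(1/\e,\lambda\rho c,\iota)=\iota.
\]
Thus $\lambda(E)=\lambda$, $\rho(E)=\rho$ and $\iota/(1+\e)\le\iota(E)\le\iota$, with $\e$ arbitrarily small.

\emph{Case 2: $\rho\le\iota<\lambda<\Lambda\iota$.} Here $p<1$. Take $f$ and $g$ from \eqref{eq:witness}, with $\mu=\lambda/\iota$, and put
\[
N'=\max\big(N,\min(N^w,\mu N)\big).
\]
This is an exact interpolation quasi-norm with $N\le N'\le\mu N$, $N'(f)=1$ and $N'(g)=\mu$. By \eqref{eq:main} it is right-monotone, so $N'\le N_2$. Set
\[
\Norm\cdot_E=\min(N_0,\ \rho N_2,\ \iota N').
\]
With the right-monotone functional $P=\min(N_2,(\iota/\rho)N')$, we have
\[
N\le\Norm\cdot_E\le\lambda N,\qquad P\le\Norm\cdot_E\le\rho P,\qquad N'\le\Norm\cdot_E\le\iota N'.
\]
So the three constants of $E$ are at most $\lambda$, $\rho$ and $\iota$.

Conversely $\Norm f_E=1$, and $N_2$ is infinite at $g$ and at $S_-f$. For $R\ge\rho$ it follows that
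\[
\Norm g_E=\lambda,\qquad\Norm{S_+f}_E\ge\rho,\qquad\Norm{S_-f}_E\ge\iota.
\]
Since $S_-$ is a contraction, the constants of $E$ are exactly $\lambda$, $\rho$ and $\iota$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ame04} Y. Ameur, \emph{A note on a theorem of Sparr}, Math. Scand. 94 (2004), 155--160.

\bibitem{Ame} Y. Ameur, \emph{Interpolation between Hilbert spaces}, arXiv:1401.6090.

\bibitem{AC} J. Arazy and M. Cwikel, \emph{A new characterization of the interpolation spaces between $L^p$ and $L^q$}, Math. Scand. 55 (1984), 253--270.

\bibitem{ACN} S. V. Astashkin, M. Cwikel and P. G. Nilsson, \emph{Arazy--Cwikel and Calder\'on--Mityagin type properties of the couples $(\ell^p,\ell^q)$, $0\le p<q\le\infty$}, arXiv:2106.03083.

\bibitem{AN} S. V. Astashkin and P. G. Nilsson, \emph{Arazy--Cwikel property for quasi-Banach couples}, arXiv:2111.11782.

\bibitem{Ber} J. Bergh, \emph{A generalization of Steffensen's inequality}, J. Math. Anal. Appl. 41 (1973), 187--191.

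\bibitem{Cad} L. Cadilhac, \emph{Majorization, interpolation and noncommutative Khintchine inequalities}, arXiv:1812.03861.

\bibitem{CSZ} L. Cadilhac, F. Sukochev and D. Zanin, \emph{Lorentz--Shimogaki and Arazy--Cwikel theorems revisited}, Pacific J. Math. 328 (2024), 227--254.

\bibitem{Cal} A. P. Calder\'on, \emph{Spaces between $L^1$ and $L^\infty$ and the theorem of Marcinkiewicz}, Studia Math. 26 (1966), 273--299.

\bibitem{CN} M. Cwikel and P. Nilsson, \emph{An alternative characterization of normed interpolation spaces between $\ell^1$ and $\ell^q$}, preprint.

\bibitem{KM} A. Yu. Karlovich and L. Maligranda, \emph{On the interpolation constant for subadditive operators in Orlicz spaces}, arXiv:0705.0340.

\bibitem{LS} G. G. Lorentz and T. Shimogaki, \emph{Interpolation theorems for the pairs of spaces $(L^p,L^\infty)$ and $(L^1,L^q)$}, Trans. Amer. Math. Soc. 159 (1971), 207--221.

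\bibitem{dlS} M. de la Salle, \emph{A duality operators/Banach spaces}, arXiv:2101.07666.

\bibitem{Spa} G. Sparr, \emph{Interpolation of weighted $L_p$-spaces}, Studia Math. 62 (1978), 229--271.

\end{thebibliography}

\end{document}
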